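\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\tmix}{t^\infty_{\mathrm{mix},\epsilon_1}}
\DeclareMathOperator{\ESS}{ESS}
\DeclareMathOperator{\dv}{div}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title[A short proof of convergence of Langevin AIS]
{A short proof of convergence of Langevin AIS for multimodal distributions}
\author{Claude}
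\date{Autonomous unpublished manuscript}

\begin{abstract}
  Agarwal, Iyer, Jameson, Son and Wimmer proved that \emph{annealed importance
  sampling} with Langevin dynamics samples a double-well Gibbs measure on the
  torus in time quadratic in the inverse temperature.
  We give a short, self-contained proof of their theorem, in which one
  integration by parts replaces the spectral estimates.
  The proof needs only that the global minima of the energy are nondegenerate,
  and it shows that the time complexity is at most \emph{linear in the inverse
  temperature}.
  The same bound holds for the autonormalized algorithm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

We first describe the algorithm and the theorem, and then compare the proof with
earlier work.
Let $U$ be an energy function on the torus $\T^d=\R^d/\Z^d$.
The goal is to sample, at a small temperature $\epsilon>0$, from the Gibbs
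measure with density
\[
  \pi_\epsilon = \frac{\tilde\pi_\epsilon}{Z_\epsilon}\,,
  \qquad
  \tilde\pi_\epsilon = e^{-U/\epsilon}\,,
  \qquad
  Z_\epsilon = \int_{\T^d}\tilde\pi_\epsilon\,dx\,.
\]
This measure is invariant for the Langevin diffusion
\begin{equation}\label{e:langevin}
  dY_t = -\nabla U(Y_t)\,dt + \sqrt{2\epsilon}\,dB_t\,,
\end{equation}
driven by a standard Brownian motion $B$.
If $U$ has several wells, the diffusion needs a time exponential in $1/\epsilon$
to equilibrate.
Neal's \emph{annealed importance sampling (AIS)}~\cite{Neal} does not wait for
this.
It lowers the temperature in steps, and compensates for the lack of equilibrium
with a weight.

\begin{algorithm}[H]
  \caption{Langevin AIS}\label{a:ais}
  \begin{algorithmic}[1]
    \Require Temperatures $\epsilon_1>\dots>\epsilon_{K+1}=\epsilon$, a time
      $T>0$, a point $X_0\in\T^d$.
    \State $\tilde w_0\gets 1$.
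    \For{$k=1,\dots,K$}
      \State $X_k\gets Y_T$, where $Y$ solves~\eqref{e:langevin} at temperature
        $\epsilon_k$ with $Y_0=X_{k-1}$.
      \State $\tilde w_k\gets \tilde w_{k-1}\,
        \tilde\pi_{\epsilon_{k+1}}(X_k)/\tilde\pi_{\epsilon_k}(X_k)$.
    \EndFor
    \State \Return $(X_K,\tilde w_K)$.
  \end{algorithmic}
\end{algorithm}

Let $p_t(x,y)$ be the transition density of~\eqref{e:langevin} at the
\emph{initial} temperature $\epsilon_1$.
Its uniform mixing time is the positive integer
\begin{equation}\label{e:tmix}
  \tmix = \min\Bigl\{n\in\{1,2,\dots\} : D(n)<\frac12\Bigr\}\,,
  \qquad
  D(t)=\sup_{x,y}\,\abs[\Big]{\frac{p_t(x,y)}{\pi_{\epsilon_1}(y)}-1}\,,
\end{equation}
which is finite by Lemma~\ref{l:mix}, below.
We write $\ip{f,\mu}=\int f\,d\mu$, $\norm{f}_\osc=\sup f-\inf f$, and
\[
  \norm{\mu}_{\dot H^{-s}}^2
    = \sum_{n\in\Z^d\setminus\{0\}}\frac{\abs{\ip{e_n,\mu}}^2}{\abs{n}^{2s}}\,,
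  \qquad e_n(x)=e^{2\pi i n\cdot x}\,.
\]

\begin{theorem}\label{t:main}
  Let $U\in C^3(\T^d)$ have a positive definite Hessian at each of its global
  minimizers.
  For every $\nu>0$ there is a constant $\bar C_w=\bar C_w(U,\nu)$ with the
  following property.
  Let $\delta>0$ and $0<\epsilon<\epsilon_1$, let
  \begin{equation}\label{e:KTN}
    K\geq\frac{1}{\epsilon\nu}\,,
    \qquad
    T\geq(4+\abs{\log_2\delta})\,\tmix\,,
    \qquad
    N\geq\frac{64\,\bar C_w}{\delta^2}\,,
  \end{equation}
  and let $1/\epsilon_1,\dots,1/\epsilon_{K+1}=1/\epsilon$ be equally spaced.
  From the outputs $(X^i_K,\tilde w^i_K)$ of $N$ independent runs of
  Algorithm~\ref{a:ais}, with arbitrary starting points, form
  \begin{equation}\label{e:muN}
    \mu_N=\sum_{i=1}^N w_i\,\delta_{X^i_K}\,,
    \qquad
    w_i=\frac{\tilde w^i_K}{\sum_{j=1}^N\tilde w^j_K}\,.
  \end{equation}
  Then every bounded measurable $f\colon\T^d\to\R$ satisfies
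  \begin{equation}\label{e:error}
    \E\abs[\big]{\ip{f,\mu_N}-\ip{f,\pi_\epsilon}}^2
      \leq\frac{1}{32}\norm{f}_\osc^2\,\delta^2\,,
  \end{equation}
  and for every $s>d/2$ we have
  \begin{equation}\label{e:Hs}
    \E\norm{\mu_N-\pi_\epsilon}_{\dot H^{-s}}^2\leq C_s\delta^2\,,
    \qquad
    C_s=\sum_{n\in\Z^d\setminus\{0\}}\abs{n}^{-2s}\,.
  \end{equation}
\end{theorem}

\begin{remark}[Relation to the theorem of~\cite{AIJSW}]
  Theorem~\ref{t:main} contains Theorem~1.1 of~\cite{AIJSW}, as well as the
  version for wells of nearly equal depth in Section~3.2 there.
  Those results concern Morse functions of class at least $C^6$ with two local
  minima, and their parameters satisfy~\eqref{e:KTN}.
  They also require $T>C_T(1/\epsilon+\log K)$, which turns out to be
  unnecessary, so $C_T$ may be given any value.
  The factor $1/32$ in~\eqref{e:error} gives the strict inequality stated
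  in~\cite{AIJSW} whenever $f$ is not constant.
  (For constant $f$ both sides vanish.)
  We assume nothing about the number of wells, their depths and masses, or the
  saddles between them.
\end{remark}

\begin{remark}[Effective sample size]\label{r:ess}
  The proof also bounds the effective sample size $\ESS=1/\sum_i w_i^2$ from
  below, by $\E\ESS\geq N/(2\bar C_w)$.
\end{remark}

\begin{remark}[Computational complexity]
  For $\delta\leq1$ and the smallest parameters allowed by~\eqref{e:KTN}, the
  total simulation time is
  \[
    KTN\leq C(U,\nu,\epsilon_1)\,\frac{1+\abs{\ln\delta}}{\epsilon\,\delta^2}\,.
  \]
  For fixed $\delta$ this is $O(1/\epsilon)$, compared with $O(1/\epsilon^2)$
  in~\cite{AIJSW}.
  As in that paper, the diffusion is assumed to be simulated exactly, and the
  dependence of the constant on $U$ and $d$ is not tracked.
\end{remark}

\begin{remark}[Autonormalized Langevin AIS]
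  The second algorithm in~\cite{AIJSW} runs $N$ particles together, and divides
  their weights by the total weight after each level.
  The weights never influence the motion, and a factor common to all particles
  cancels in~\eqref{e:muN}.
  That algorithm therefore returns exactly $\mu_N$, and Theorem~\ref{t:main}
  applies to it, with $N$ and $T$ independent of~$\epsilon$.
\end{remark}

Theorem~\ref{t:main} follows by a standard argument once the second moment of
$\tilde w_K$ is bounded by a constant times $(Z_\epsilon/Z_{\epsilon_1})^2$.
To see why such a bound should hold, suppose $\min U=0$, write
$\beta=1/\epsilon$, and let $h$ be the spacing of the inverse temperatures.
Since $Z_\epsilon$ is of order $\beta^{-d/2}$, each level multiplies it by about
$1-hd/(2\beta)$, and multiplies the weight by $e^{-hU(X_k)}$.
We therefore need the energy to be, on average, \emph{at least} $d/(2\beta)$.
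This is the mean energy given by equipartition in a well around a global
minimum, whatever the shape and mass of that well.
Away from these wells the energy is larger still.
So we do not need to know how the mass is divided between wells, or how fast it
moves between them.
The rigorous form of this observation is Lemma~\ref{l:virial}, below.

\subsection{Literature review}

AIS was introduced in~\cite{Neal}.
Its basic identity, equation~\eqref{e:mean} below, is also a form of Jarzynski's
equality~\cite{Jarzynski}.
For low temperature multi-well Gibbs measures, Han, Iyer and
Slep\v{c}ev~\cite{HIS} analyzed the variant in which particles are resampled,
and obtained a complexity of roughly $\epsilon^{-4}$.
Polynomial bounds for tempering chains are proved in~\cite{SonTempering}.

The closest work is~\cite{AIJSW}, whose main theorem we reprove.
There the second moment of the weight is bounded by a product of $L^\infty$
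norms, one for each level, and each factor is expanded in eigenfunctions of the
generator.
The expansion is controlled using a lower bound on the third eigenvalue,
uniform estimates on the second eigenfunction, and a bound on the variation of
the masses of the wells.
These are taken from~\cite{HIS}, and rest on the metastability theory
of~\cite{Kolokoltsov,BGK,MS}.
A Weyl bound and $L^\infty$ bounds for the higher eigenfunctions are also
needed.
Son~\cite{SonAIS} extended the result to $\R^d$ and to finitely many wells, with
complexity of order $\epsilon^{-2}$.
That proof is again spectral, and uses Agmon estimates and eigenvalue counting
inequalities.
The proof below uses no estimate on any eigenvalue or eigenfunction, and does
not pass through the product of $L^\infty$ norms.
We treat only the torus.

Our two tools both have a history.
Eberle and Marinelli~\cite{EM} estimate Feynman--Kac propagators in $L^p$ spaces
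of the changing target measure, and absorb the effect of reweighting into the
Dirichlet form; see also Schweizer~\cite{Schweizer} for discrete time.
We follow this strategy with $p=2$.
Their bounds assume Poincar\'e type or mixing inequalities, either on the whole
space or on subsets that the dynamics cannot leave, and Lemma~\ref{l:virial}
takes the place of these assumptions.
We prove that lemma by the vector field method familiar from Hardy
inequalities~\cite{Mitidieri}, which is closely related to the Lyapunov function
method of~\cite{BBCG}.
The vector field is the dilation field of the classical virial theorem, cut off
outside small balls around the minima.
Vector fields that track a changing equilibrium also appear in escorted free
energy simulations~\cite{VJ}, where they are added to the dynamics; here the
field appears only in the proof.
Finally, the passage from moment bounds to the error of $\mu_N$ is standard
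(see~\cite{APSS}), and we carry it out essentially as in~\cite{AIJSW}.

\subsection*{Plan of this paper}

Section~\ref{s:conv} states the moment bound (Proposition~\ref{p:moments}) and
deduces Theorem~\ref{t:main} from it.
Section~\ref{s:moments} proves the moment bound.

\section{Proof of convergence for Langevin AIS}\label{s:conv}

\subsection{Notation and preliminaries}\label{s:prelim}

Let $P_{\epsilon,t}$ be the Markov semigroup of~\eqref{e:langevin}.
We take two textbook facts for granted (see~\cite{BGL,Friedman}).
First, $P_{\epsilon,t}$ is a strongly continuous semigroup of self-adjoint
contractions on $L^2(\pi_\epsilon)$.
Its generator $\mathcal L_\epsilon=\epsilon\Delta-\nabla U\cdot\nabla$ has
domain $H^2(\T^d)$, and
\begin{equation}\label{e:dirichlet}
  \int g\,(\mathcal L_\epsilon g)\,\tilde\pi_\epsilon\,dx
    =-\epsilon\int\abs{\nabla g}^2\,\tilde\pi_\epsilon\,dx\,.
\end{equation}
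Second, for $t>0$ the transition density is continuous and strictly positive on
$\T^d\times\T^d$.

From now on $U$, $K$ and the temperatures are as in Theorem~\ref{t:main}.
We abbreviate $\pi_{\epsilon_k}$, $\tilde\pi_{\epsilon_k}$, $Z_{\epsilon_k}$,
$P_{\epsilon_k,T}$ to $\pi_k$, $\tilde\pi_k$, $Z_k$, $P_k$, and define the
rescaled weight
\[
  W=\frac{Z_1}{Z_{K+1}}\,\tilde w_K\,.
\]
Adding a constant to $U$ changes neither $W$ nor $\mu_N$, so we assume
$\min U=0$.
The letters $c$ and $C$ denote positive constants that depend only on $U$
(including $d$) and $\nu$, and may change from line to line.

\subsection{Convergence of the empirical measure (Theorem~\ref{t:main})}

Let $\E_*$ denote expectation for a run of Algorithm~\ref{a:ais} in which $X_0$
has law $\pi_1$.
The main estimate is the following.

\begin{proposition}[Moment bound]\label{p:moments}
  There is a constant $C_w=C_w(U,\nu)$ such that, for all $T\geq1$ and all
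  bounded measurable $f$,
  \begin{align}
    \label{e:mean}
    \E_*[Wf(X_K)]&=\ip{f,\pi_\epsilon}\,,\\
    \label{e:second}
    \E_*W^2&\leq C_w\,.
  \end{align}
\end{proposition}

To allow arbitrary starting points we use Doeblin's classical argument at the
first level.

\begin{lemma}\label{l:mix}
  The time $\tmix$ is finite, and $D(T)\leq2^{-\lfloor T/\tmix\rfloor}$ for all
  $T\geq\tmix$.
\end{lemma}

We prove Lemma~\ref{l:mix} in Section~\ref{s:mix}, and
Proposition~\ref{p:moments} in Section~\ref{s:moments}.
Assuming both, we can prove the theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Set $\bar C_w=2C_w$.
  By~\eqref{e:KTN} and Lemma~\ref{l:mix}, we have $T\geq4$ and
  \[
    D(T)\leq2^{-3-\abs{\log_2\delta}}\leq\tfrac18\min\{1,\delta\}\,.
  \]
  By conditioning, we may suppose that the starting points are deterministic.
  For a run started at $x$, the law of $(X_1,\dots,X_K)$ has density
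  $p_T(x,X_1)/\pi_1(X_1)$ with respect to its law under $\E_*$.
  This density differs from $1$ by at most $D(T)$, and $W$ is a positive
  function of $(X_1,\dots,X_K)$ with $\E_*W=1$.
  So for measurable $f\colon\T^d\to\mathbb C$ with $\abs{f}\leq1$,
  Proposition~\ref{p:moments} shows that the rescaled weight $W^i$ of the
  $i$-th run satisfies
  \begin{equation}\label{e:oneRun}
    \abs[\big]{\E[W^if(X^i_K)]-\ip{f,\pi_\epsilon}}\leq\tfrac18\min\{1,\delta\}
    \qquad\text{and}\qquad
    \E(W^i)^2\leq\bar C_w\,.
  \end{equation}

  Let $A(f)=\frac1N\sum_iW^if(X^i_K)$.
  The runs are independent, so adding the squared bias and the variance gives
  \begin{equation}\label{e:A}
    \E\abs[\big]{A(f)-\ip{f,\pi_\epsilon}}^2
      \leq\frac{\delta^2}{64}+\frac{\bar C_w}{N}
      \leq\frac{\delta^2}{32}\,.
  \end{equation}
  Since $A(f)=A(1)\ip{f,\mu_N}$ and $\abs{\ip{f,\mu_N}}\leq1$, we have
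  \[
    \abs[\big]{\ip{f,\mu_N}-\ip{f,\pi_\epsilon}}
      \leq\abs{A(1)-1}+\abs[\big]{A(f)-\ip{f,\pi_\epsilon}}\,.
  \]
  Applying~\eqref{e:A} to both terms, we obtain
  \[
    \E\abs[\big]{\ip{f,\mu_N}-\ip{f,\pi_\epsilon}}^2\leq\frac{\delta^2}{8}
    \qquad\text{whenever }\abs{f}\leq1\,.
  \]
  A bounded real function $f$ is within $\frac12\norm{f}_\osc$ of a constant,
  and so~\eqref{e:error} follows by scaling.
  Taking $f=e_n$, multiplying by $\abs{n}^{-2s}$ and summing
  gives~\eqref{e:Hs}.
\end{proof}

Remark~\ref{r:ess} follows from~\eqref{e:oneRun} and the Cauchy--Schwarz
inequality:
\[
  \E\ESS=\E\frac{(\sum_iW^i)^2}{\sum_i(W^i)^2}
    \geq\frac{(\E\sum_iW^i)^2}{\E\sum_i(W^i)^2}
    \geq\Bigl(\frac78\Bigr)^2\frac{N}{\bar C_w}\,.
\]

\subsection{Mixing at the first level (Lemma~\ref{l:mix})}\label{s:mix}

\begin{proof}[Proof of Lemma~\ref{l:mix}]
  Suppose $\theta\geq0$ is such that $p_t(x,z)\geq\theta\pi_1(z)$ for all $x,z$.
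  As $\pi_1$ is invariant,
  \[
    \frac{p_{t+t'}(x,y)}{\pi_1(y)}-1
      =\int\bigl(p_t(x,z)-\theta\pi_1(z)\bigr)
        \Bigl(\frac{p_{t'}(z,y)}{\pi_1(y)}-1\Bigr)\,dz\,,
  \]
  and hence $D(t+t')\leq(1-\theta)D(t')$ for all $t'>0$.
  The choice $\theta=0$ shows that $D$ is nonincreasing.
  Since $p_1$ is continuous and positive, $D(1)$ is finite and some $\theta>0$
  is allowed for $t=1$.
  Thus $D(n)\to0$, and $\tmix$ is finite.
  For $t=\tmix$ we have $D(t)<1/2$ and may take $\theta=1/2$, which gives the
  stated bound.
\end{proof}

\section{Proof of the moment bound}\label{s:moments}

\subsection{Proof of Proposition~\ref{p:moments}}

The global minimizers of $U$ are nondegenerate, so there are finitely many.
Let $\rho(x)$ be the distance from $x$ to the nearest one.
Taylor's theorem and compactness give
\begin{equation}\label{e:quadratic}
  c\rho^2\leq U\leq C\rho^2\qquad\text{on }\T^d\,.
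\end{equation}
Since $U$ is bounded, $e^{-\beta U}$ is comparable to $e^{-(1+\beta)U}$.
Comparison with Gaussian integrals then shows that
\begin{equation}\label{e:Z}
  c\,(1+\beta)^{-d/2}\leq Z_{1/\beta}\leq C\,(1+\beta)^{-d/2}
  \qquad\text{for all }\beta>0\,.
\end{equation}

We work with the unnormalized norms
\[
  \norm{g}_\beta^2=\int_{\T^d}\abs{g}^2e^{-\beta U}\,dx\,,
\]
which decrease as $\beta$ increases.
The next lemma says that, after one unit of time of the diffusion, they
decrease at least at the rate in~\eqref{e:Z}, up to an error that is integrable
in $\beta$.

\begin{lemma}\label{l:step}
  There is a constant $C_1=C_1(U,\nu)$ such that for all $\beta>0$,
  $\sigma\in(0,3\nu]$, $T\geq1$ and real $f\in L^2(\T^d)$,
  \[
    \norm{P_{1/\beta,T}f}_{\beta+\sigma}^2
      \leq\exp\Bigl(-\frac{\sigma d}{2(1+\beta)}
        +\frac{C_1\sigma}{(1+\beta)^{3/2}}\Bigr)\norm{f}_\beta^2\,.
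  \]
\end{lemma}

We defer its proof to Section~\ref{s:step}, and first use it to bound the
weight.

\begin{proof}[Proof of Proposition~\ref{p:moments}]
  Let $\beta_k=1/\epsilon_k$.
  The spacing $h=\beta_{k+1}-\beta_k$ satisfies $0<h\leq1/(\epsilon K)\leq\nu$.
  With $r=e^{-hU}$ we have $\tilde\pi_{k+1}=r\tilde\pi_k$ and
  $\tilde w_k=\tilde w_{k-1}r(X_k)$.
  Fix $p\in\{1,2\}$, and define $u_0=1$ and $u_k=r^{p-1}P_ku_{k-1}$.
  We claim that for $0\leq k\leq K$ and all bounded measurable $f$,
  \begin{equation}\label{e:FK}
    Z_1\,\E_*[\tilde w_k^p f(X_k)]=\int f\,u_k\,\tilde\pi_{k+1}\,dx\,.
  \end{equation}
  For $k=0$ this says that $X_0$ has law $\pi_1$.
  For $k\geq1$, the Markov property, the claim for $k-1$, and the
  self-adjointness of $P_k$ give
  \[
    Z_1\,\E_*[\tilde w_k^pf(X_k)]
      =\int P_k(r^pf)\,u_{k-1}\,\tilde\pi_k\,dx
      =\int r^pf\,(P_ku_{k-1})\,\tilde\pi_k\,dx\,,
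  \]
  which is~\eqref{e:FK}.
  When $p=1$ every $u_k$ equals $1$, and we obtain~\eqref{e:mean}.

  Now let $p=2$, and write $b_k=1+\beta_k$.
  By the definition of $u_k$ and Lemma~\ref{l:step} with $\sigma=3h$,
  \begin{equation}\label{e:recursion}
    \norm{u_k}_{\beta_{k+1}}^2
      =\norm{P_ku_{k-1}}_{\beta_k+3h}^2
      \leq\exp\Bigl(-\frac{3hd}{2b_k}+\frac{3C_1h}{b_k^{3/2}}\Bigr)
        \norm{u_{k-1}}_{\beta_k}^2\,.
  \end{equation}
  Comparing sums with integrals, we have
  \[
    \sum_{k=1}^K\frac{h}{b_k}\geq\ln\frac{b_{K+1}}{b_1}
    \qquad\text{and}\qquad
    \sum_{k=1}^K\frac{h}{b_k^{3/2}}\leq h+\int_1^\infty\frac{db}{b^{3/2}}
      \leq\nu+2\,.
  \]
  Since $\norm{u_0}_{\beta_1}^2=Z_1$, iterating~\eqref{e:recursion} and
  using~\eqref{e:Z} yields
  \[
    \norm{u_K}_{\beta_{K+1}}^2
      \leq C\Bigl(\frac{b_1}{b_{K+1}}\Bigr)^{3d/2}Z_1
      \leq C\,\frac{Z_{K+1}^3}{Z_1^2}\,.
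  \]
  Finally, \eqref{e:FK} with $f=1$ and the Cauchy--Schwarz inequality give
  \[
    \E_*W^2=\frac{Z_1}{Z_{K+1}^2}\int u_K\,\tilde\pi_{K+1}\,dx
      \leq\frac{Z_1}{Z_{K+1}^{3/2}}\,\norm{u_K}_{\beta_{K+1}}\leq C\,.
    \qedhere
  \]
\end{proof}

\subsection{Proof of Lemma~\ref{l:step}}\label{s:step}

We combine the energy inequality for the semigroup with the following
inequality, which does not involve the dynamics.

\begin{lemma}\label{l:virial}
  There is a constant $C_2=C_2(U,\nu)$ such that for all $\beta>0$,
  $\sigma\in(0,3\nu]$ and real $g\in H^1(\T^d)$,
  \begin{equation}\label{e:virial}
    \norm{g}_{\beta+\sigma}^2
      \leq\Bigl(1-\frac{\sigma d}{2\beta}+\frac{C_2\sigma}{\beta^{3/2}}\Bigr)
        \norm{g}_\beta^2+\frac1\beta\norm{\nabla g}_\beta^2\,.
  \end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:step}]
  Let $g_t=P_{1/\beta,t}f$.
  By self-adjointness and~\eqref{e:dirichlet}, for $t>0$ we have
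  \[
    \partial_t\norm{g_t}_\beta^2=-\frac2\beta\norm{\nabla g_t}_\beta^2
    \qquad\text{and}\qquad
    \partial_t^2\norm{g_t}_\beta^2=4\norm{\mathcal L_{1/\beta}\,g_t}_\beta^2\geq0\,.
  \]
  So $t\mapsto\norm{g_t}_\beta^2$ is convex, and lies above its tangent line at
  $T$.
  At $t=0$ this reads
  \begin{equation}\label{e:energy}
    \norm{g_T}_\beta^2+\frac{2T}{\beta}\norm{\nabla g_T}_\beta^2
      \leq\norm{f}_\beta^2\,.
  \end{equation}

  Choose $C_1\geq3C_2$ so that $(2C_1/d)^2\geq\max\{2,3\nu d\}$, and set
  \[
    b=1+\beta\,,\qquad
    a=\frac{\sigma d}{2b}-\frac{C_1\sigma}{b^{3/2}}\,.
  \]
  We must show that $\norm{g_T}_{\beta+\sigma}^2\leq e^{-a}\norm{f}_\beta^2$.
  If $a\leq0$, this follows from
  $\norm{g_T}_{\beta+\sigma}\leq\norm{g_T}_\beta\leq\norm{f}_\beta$.
  If $a>0$, then $b>(2C_1/d)^2$, and hence $\beta\leq b\leq2\beta$ and
  $a\leq1/2$.
  The coefficient of $\norm{g}_\beta^2$ in~\eqref{e:virial} is then at most
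  $1-a$, and $2T(1-a)\geq1$.
  So~\eqref{e:virial} and~\eqref{e:energy} give
  \[
    \norm{g_T}_{\beta+\sigma}^2
      \leq(1-a)\Bigl(\norm{g_T}_\beta^2
        +\frac{2T}{\beta}\norm{\nabla g_T}_\beta^2\Bigr)
      \leq e^{-a}\norm{f}_\beta^2\,.
    \qedhere
  \]
\end{proof}

\subsection{Proof of Lemma~\ref{l:virial}}

We integrate by parts against a vector field that is close to $(x-m)/2$ near
each global minimizer $m$.
The cutoff is chosen to be linear in $\rho$, so that it dominates the cubic
terms in the Taylor expansion of $U$.

\begin{proof}[Proof of Lemma~\ref{l:virial}]
  Let $R\in(0,1/2)$ be small enough that the balls $B(m,R)$ around the global
  minimizers are disjoint.
  Define a Lipschitz vector field $V$ by
  \[
    V(x)=\Bigl(1-\frac{\rho(x)}{R}\Bigr)\frac{x-m}{2}
    \qquad\text{for }x\in B(m,R)\,,
  \]
  and $V=0$ outside these balls.
  Almost everywhere on $\T^d$ we have
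  \begin{equation}\label{e:V1}
    \abs{V}^2\leq\rho
    \qquad\text{and}\qquad
    \dv V\geq\frac d2-\frac{d+1}{2R}\,\rho\,.
  \end{equation}
  Indeed, the second inequality is an equality inside the balls, and its right
  side is negative outside them.

  We claim that $R=R(U,\nu)$ can be chosen so that
  \begin{equation}\label{e:V2}
    V\cdot\nabla U\leq U_\sigma-c\rho^3\quad\text{on }\T^d\,,
    \qquad\text{where}\quad
    U_\sigma=\frac{1-e^{-\sigma U}}{\sigma}\,.
  \end{equation}
  In $B(m,R)$, Taylor's theorem and~\eqref{e:quadratic} give
  \[
    \frac{x-m}{2}\cdot\nabla U\leq U+C\rho^3
    \qquad\text{and}\qquad
    U_\sigma\geq U-\frac{\sigma U^2}{2}\geq U-C\rho^3\,.
  \]
  Therefore
  \[
    U_\sigma-V\cdot\nabla U\geq\frac{\rho\,U}{R}-2C\rho^3
      \geq\Bigl(\frac cR-2C\Bigr)\rho^3\,.
  \]
  The constants in the last two displays do not depend on $R$, and we fix $R$
  so that $c/R-2C\geq1$.
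  Outside the balls $V=0$, the function $\rho$ is bounded, and
  $U_\sigma\geq U_{3\nu}$ is bounded away from zero.
  This proves~\eqref{e:V2}.

  Now expand a square, and integrate the cross term $\sigma V\cdot\nabla(g^2)$
  by parts:
  \begin{equation}\label{e:square}
    \begin{split}
      0&\leq\frac1\beta\norm{\nabla g+\sigma gV}_\beta^2\\
       &=\frac1\beta\norm{\nabla g}_\beta^2
        +\sigma\int\Bigl[V\cdot\nabla U-\frac{\dv V}{\beta}
          +\frac{\sigma\abs{V}^2}{\beta}\Bigr]g^2e^{-\beta U}\,dx\,.
    \end{split}
  \end{equation}
  By~\eqref{e:V1} and~\eqref{e:V2}, the expression in square brackets is at most
  \[
    U_\sigma-\frac{d}{2\beta}+\frac{C\rho}{\beta}-c\rho^3
      \leq U_\sigma-\frac{d}{2\beta}+\frac{C_2}{\beta^{3/2}}\,,
  \]
  where we maximized $C\rho/\beta-c\rho^3$ over $\rho\geq0$.
  Inserting this bound in~\eqref{e:square}, and using
  \[
    \sigma\int U_\sigma\,g^2e^{-\beta U}\,dx
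      =\norm{g}_\beta^2-\norm{g}_{\beta+\sigma}^2\,,
  \]
  we obtain~\eqref{e:virial}.
\end{proof}

\end{document}
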